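\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\supp}{\operatorname{supp}}
\def\var{\varepsilon}

\begin{document}

\title[Computing the collision operator by matrix products]
{Computing the Boltzmann collision operator by fast matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With $N$ modes and $M$ angles per coordinate, the fast spectral method
evaluates the Boltzmann collision operator in $O(M^{d-1}N^d\log N)$
operations. Full resolution calls for $M$ of order $N$, so that the cost is
cubic in dimension two. We show that the convolutions attached to neighbouring
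directions can be computed together as matrix products. In dimension two the
Galerkin operator is then evaluated on arbitrary data, with an error below any
prescribed power of $1/N$, in $O(N^{21/8+\var})$ operations. The exponent
drops to $(3+\sqrt5)/2$ when the collision integral is truncated smoothly. For
a smooth truncation in any dimension, the factor $M^{d-1}$ is lowered to
$M^{d-2+5/(4d)}N^\var$, that is from $M^2$ to $M^{17/12}N^\var$ in dimension
three. Neither a decoupled kernel nor an angular cut-off is required.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The density $f(t,x,v)$ of a rarefied gas, with $x,v\in\R^d$ and $d\ge2$, obeys
the Boltzmann equation $\partial_tf+v\cdot\nabla_xf=Q(f,f)$. Collisions are
accounted for by the operator
\begin{equation}\label{eq:Q}
Q(f,f)(v)=\int_{\R^d\times\Sp^{d-1}}B(|v-v_*|,\cos\theta)\,
\big[f(v')f(v'_*)-f(v)f(v_*)\big]\,dv_*\,d\sigma ,
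\end{equation}
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma ,
\]
and $\theta$ is the angle between $\sigma$ and $v-v_*$. See \cite{Vi} for the
theory and \cite{DP} for a survey of numerical methods. A deterministic solver
has to evaluate \eqref{eq:Q} in each space cell at each time step, and this
usually dominates its running time.

The Fourier--Galerkin method of \cite{PP,PR} turns $Q$ into a weighted
convolution of Fourier coefficients. It is spectrally accurate, and direct
summation takes $O(N^{2d})$ operations with $N$ modes per coordinate. Building
on a representation used by Bobylev and Rjasanow \cite{BR}, Mouhot and Pareschi
\cite{MP} replaced the weight, for a class of decoupled kernels, by a sum of
$M^{d-1}$ products, one for each direction of a spherical quadrature. Each
product is an ordinary convolution, and the cost becomes
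$O(M^{d-1}N^d\log N)$; see also \cite{FMP}. Their consistency theorem bounds
the error on $H^s$ data by a multiple of $M^{-s}+N^{-s}$. The two terms are
balanced when $M$ is of order $N$, which leads to $O(N^3\log N)$ operations in
dimension two.

Much of the later work has widened the class of kernels. Separable model
kernels are used in \cite{Wu}. General kernels are handled in \cite{GHHH}, and
non cut-off kernels in \cite{HQ}, through an additional radial quadrature with
$O(N)$ nodes. Liu \cite{Liu} has recently shown that, for power laws in
dimension three, this quadrature can be replaced by $O(\log^2(1/\var))$
separated terms at tolerance $\var$. All these methods perform at least one
convolution of full size per direction. The angular quadrature is avoided in
\cite{YCW}, at cost $O(N^4\log N)$ in dimension three, for the linearized
operator. For the quadratic operator in dimension two we know of no method
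which is accurate on all the modes and has an exponent smaller than $3$.

In this paper we break this cubic bound, by not computing the convolutions one
at a time. The idea is easiest to see in the plane. The contribution of a
direction $e$ to the gain term is an average of $f$ along $e$, multiplied by an
average of $f$ along $e^\perp$. On a small square of the velocity grid the first
factor essentially depends on the row only and the second on the column only,
so that the contribution is a matrix of rank one. The same rows and columns
serve for all the directions close to $e$. The sum over these directions is
therefore a matrix product, for which there are algorithms faster than adding
the rank one terms.

The resulting operation counts are listed below, without factors $N^\var$. In
each case the kernel modes are reproduced uniformly, with an error $O(N^{-K})$
where $K$ is as large as one wishes.
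\begin{center}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Operator & Method of \cite{MP} & This paper\\
\hline
$d=2$, Galerkin, truncation of \cite{MP} & $N^3$ & $N^{21/8}$\\
$d=2$, Galerkin, smooth truncation & $N^3$ & $N^{(3+\sqrt5)/2}$\\
$d=3$, $M^2$ directions, smooth truncation & $M^2N^3$ & $M^{17/12}N^3$\\
$d\ge2$, $M^{d-1}$ directions, smooth truncation & $M^{d-1}N^d$
 & $M^{d-2+5/(4d)}N^d$\\
\hline
\end{tabular}
\medskip
\end{center}
These exponents use the bounds of \cite{OAI,Uz} for matrix multiplication. The
reductions are independent of those bounds, and Strassen's algorithm \cite{St}
is already enough for a polynomial gain in every line.

Several ingredients are borrowed. The decomposition into directions is that of
\cite{BR,MP}. The separation of the two radii is a crude form of the one studied
in \cite{Liu}. Angular sectors of aperture $N^{-1/2}$ are classical for Fourier
integral operators \cite{SSS,CDY}, and neighbouring angles are grouped in fast
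backprojection \cite{BB}. We pass between rotated lattices by the gridding
device of non-equispaced Fourier transforms \cite{DR}. Assembling many linear
combinations into one matrix product is an old device of computer algebra, see
\cite{BK}. The new point is that the collision operator can be brought into this
form.

Section~\ref{sec:rep} describes the truncated operator and the way operations
are counted, and reduces the problem to decoupled gain terms.
Section~\ref{sec:fast} contains the algorithms (Theorems~\ref{th:plane}
and~\ref{th:semi}) and the consistency result (Theorem~\ref{th:cons}). The
questions left open are collected in Section~\ref{sec:concl}. The Appendix
checks our assumptions on the usual kernels.

\section{Truncated collision operator and reduction of the kernel modes}
\label{sec:rep}

\subsection{The collision operator on periodic functions}

From now on $x=v'-v$ and $y=v'_*-v$. These vectors are orthogonal, and
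$\tan(\theta/2)=|x|/|y|$. Put
\[
\tilde B(|x|,|y|)=2^{d-1}\,|x+y|^{2-d}\,B(|x+y|,\cos\theta).
\]
Following \cite{MP}, we write \eqref{eq:Q} in these variables, restrict $x$ and
$y$ to the ball of radius $R$, and consider on $2\pi$-periodic functions
\begin{multline*}
Q^R(f,g)(v)=\int_{|x|\le R}\int_{|y|\le R}\tilde B(|x|,|y|)\,\delta(x\cdot y)\\
\big[f(v+x)\,g(v+y)-f(v)\,g(v+x+y)\big]\,dx\,dy .
\end{multline*}
One has $Q^R(e^{il\cdot v},e^{im\cdot v})=\hat\beta(l,m)\,e^{i(l+m)\cdot v}$.
Setting $x=\rho e$ and using the symmetries $x\to-x$ and $y\to-y$, the kernel
modes read
\begin{equation}\label{eq:modes}
\hat\beta(l,m)=\frac12\int_{\Sp^{d-1}}\hat\beta_e(l,m)\,de ,
\end{equation}
where
\begin{multline}\label{eq:modese}
\hat\beta_e(l,m)=\int_{-R}^R\int_{y\in e^\perp,\ |y|\le R}
|\rho|^{d-2}\,\tilde B(|\rho|,|y|)\,\cos(m\cdot y)\\
\big[\cos(\rho\,l\cdot e)-\cos(\rho\,m\cdot e)\big]\,dy\,d\rho .
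\end{multline}
The last bracket is at most $\rho^2(|l|^2+|m|^2)/2$ in modulus. Hence these
formulas remain meaningful without angular cut-off, and we take them as the
definition of $Q^R$ in that case.

We assume throughout that $\tilde B$ is $C^\infty$ on $(0,\infty)^2$ and that,
for some $s_0\ge0$ and $\tau>0$,
\begin{gather}
|\partial_\rho^i\partial_{\rho'}^j\tilde B(\rho,\rho')|
\le C_{ij}\,\rho^{-s_0-i}\,(\rho')^{-s_0-j}
\qquad(i,j\ge0,\ \ 0<\rho,\rho'\le4R),\label{eq:H1}\\
\int_0^R\int_0^R\rho^2\,|\tilde B(\rho,\rho')|\,(\rho\rho')^{d-2-\tau}
\,d\rho\,d\rho'<\infty .\label{eq:H2}
\end{gather}

We say that the truncation is \emph{smooth} if, in addition,
$\tilde B(\rho,\rho')=0$ whenever $\max(\rho,\rho')\ge R$. This is obtained by
multiplying the physical kernel by smooth cut-off functions of $\rho$ and
$\rho'$ which equal $1$ on $[0,2S]$, with $2S<R$. For a function on $\R^d$
supported in the ball of radius $S$, only $|x|,|y|\le2S$ contribute to
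\eqref{eq:Q}. The smooth truncation and the sharp one then both reproduce $Q$
exactly.

Let $I_N=\{-N,\dots,N\}^d$, and let $\mathcal P_N$ be the projection on the
space $\mathbb P^N$ of trigonometric polynomials with frequencies in $I_N$. To a
\emph{multiplier} $\Lambda:I_N\times I_N\to\mathbb C$ we attach the bilinear map
on $\mathbb P^N$
\[
T_\Lambda(f,g)=\sum_{k\in I_N}\Big(\sum_{l+m=k}\Lambda(l,m)\,\hat f_l\,\hat g_m
\Big)e^{ik\cdot v}.
\]
The Galerkin operator $\mathcal P_NQ^R$ is $T_{\hat\beta}$. By Young's
inequality,
\begin{equation}\label{eq:young}
\|T_\Lambda(f,g)\|_{L^2}\le C\,\sup|\Lambda|\;\|\hat f\|_{\ell^1}\|g\|_{L^2}
\le C\,N^{d/2}\,\sup|\Lambda|\;\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
A uniform approximation of the kernel modes is thus an approximation of the
operator on all data.

\subsection{Counting operations}

The \emph{cost} of $\Lambda$ is the least number of additions, subtractions and
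multiplications of complex numbers in a straight-line program which computes the
coefficients of $T_\Lambda(f,g)$ from those of $f$ and $g$. Constants that do not
depend on $f$ and $g$ are tabulated beforehand, as is customary for kernel
modes. The cost of a sum of multipliers is at most twice the sum of their
costs, since each non-zero output takes at least one operation.

Let $\MM(n,P,n')$ be the number of operations needed to multiply an
$n\times P$ matrix by a $P\times n'$ matrix, the sizes being rounded up. It is
at least a constant times $nP+Pn'+nn'$. By cutting into blocks, multiplying one
size by $t\ge1$ multiplies it by $O(t)$ at most. Denote by $\omega(\kappa)$ the
infimum of the $w$ such that $\MM(n,n^\kappa,n)=O(n^w)$, and put
$\omega=\omega(1)$. This exponent does not change when the three sizes are
permuted \cite{BCS}, and $\omega(\kappa)\ge\max(2,1+\kappa)$. The numerical
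values below come from the estimates
\begin{equation}\label{eq:omega}
\omega\le\frac94,\qquad\qquad
\omega(\kappa)\le1+\kappa+\frac1{4\kappa}\quad\text{for }\kappa\ge\frac12 .
\end{equation}
The first is proved in \cite{OAI} (see \cite{Li} for an exposition), and the
second in \cite{Uz}.

In the proofs we fix an order of accuracy $K$ and a small parameter
$\eta\in(0,1/4)$, and we take $N$ large. Constants may depend on these
parameters, on $d$, on $R$ and on the kernel. They never depend on $N$, on the
modes or on summation indices. We write $X\lessapprox Y$ when
$X\le CN^{C_0\eta}Y$ with $C_0$ depending on $d$ only. A quantity is
\emph{negligible} if it is $O(N^{-j})$ for every $j$. All our finite sums have a
polynomially bounded number of polynomially bounded terms, so negligible errors
can be added up freely.

A multiplier is \emph{computable at cost $X$} if it differs by a negligible
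amount from a multiplier of cost $\lessapprox X$. For instance a product
$\alpha(l)\alpha'(m)$ is computable at cost $N^d$, by a zero-padded fast Fourier
transform (FFT).

We shall also use the following consequence of integration by parts. Let $u$ be
smooth and compactly supported in $(-\pi,\pi)^n$, with
$|\partial^\alpha u|\le C_\alpha N^c$ for some $c$ independent of $\alpha$. Then,
on this cube,
\begin{equation}\label{eq:fourier}
u(t)=\sum_{\nu\in\Z^n,\ |\nu|\le N^\eta}u_\nu\,e^{i\nu\cdot t}
+\text{negligible},\qquad |u_\nu|\le CN^c .
\end{equation}

\subsection{Reduction to decoupled gain terms}

For bounded, compactly supported functions $a$ and $b$ on $\R$ define
\[
\phi_a(z)=\int_\R|\rho|^{d-2}\,a(\rho)\,e^{i\rho z}\,d\rho,\qquad
\psi_b(e,m)=\int_{e^\perp}b(|y|)\,e^{im\cdot y}\,dy .
\]
We call $a$ a \emph{bump of scale $r$}, where $0<r\le2R$, if it is even and
smooth, and
\[
\supp a\subset\{r/4\le|\rho|\le3r\},\qquad
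|a^{(j)}|\le C_j\,(N^\eta/r)^j\quad(j\ge0).
\]

\begin{lemma}\label{lem:red}
There is a family of $\lessapprox1$ triples $(c,a,b)$, with polynomially bounded
coefficients $c$, such that
$\beta_e(l,m)=\sum c\,\phi_a(l\cdot e)\,\psi_b(e,m)$ satisfies
\[
\hat\beta_e(l,m)=\beta_e(l,m)-\beta_e(m,m)+O(N^{-K})
\]
uniformly in $e\in\Sp^{d-1}$ and $l,m\in I_N$. Each function $a$ or $b$ is a
bump multiplied by the indicator function of $[-R,R]$. If the truncation is
smooth, the indicator function can be omitted.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Take $0\le\varphi\in C_c^\infty((1/2,2))$ with
$\sum_{r\in2^\Z}\varphi(\rho/r)=1$ for $\rho>0$, and split $\tilde B$ into the
pieces $\tilde B(\rho,\rho')\varphi(\rho/r)\varphi(\rho'/r')$. Only $r,r'\le2R$
matter. Let $r_0=N^{-(K+2)/\tau}$. The pieces with $\min(r,r')<r_0$ meet
$(0,R]^2$ only where $\rho\rho'\le2Rr_0$. By \eqref{eq:H2} and the bound on the
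bracket in \eqref{eq:modese}, their total contribution is
$O(N^2r_0^\tau)=O(N^{-K})$.

There remain $O(\log^2N)$ pieces. For each of them, \eqref{eq:H1} allows us to
apply \eqref{eq:fourier} to $u(t,t')=\tilde B(rt,r't')\varphi(t)\varphi(t')$.
Choose $\tilde\varphi\in C_c^\infty((1/4,3))$ equal to $1$ on $[1/2,2]$, and
multiply the expansion by $\tilde\varphi(t)\tilde\varphi(t')$. Up to a
negligible error, the piece becomes a combination of $O(N^{2\eta})$ products
$a(\rho)b(\rho')$ of the bumps
\[
a(\rho)=e^{i\nu|\rho|/r}\,\tilde\varphi(|\rho|/r),\qquad
b(\rho')=e^{i\nu'|\rho'|/r'}\,\tilde\varphi(|\rho'|/r').
\]
We insert this in \eqref{eq:modese} and integrate the two terms of the bracket
separately. By parity the cosines may be replaced by exponentials, and the limits
of integration give the indicator functions. For a smooth truncation we first
extend the integrals in \eqref{eq:modese} to $\R\times e^\perp$, which does not
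change them.
\end{proof}

The loss modes $\beta_e(m,m)$ depend on $m$ only. After integration or summation
in $e$ they give a single convolution. It is therefore enough to compute the gain
term for one pair $(a,b)$.

\section{Fast spectral algorithms based on matrix products}\label{sec:fast}

\subsection{Sums of convolutions with transversal supports}

Given an orthonormal basis $E_1,\dots,E_d$ and $A\in[1,\infty)^d$, let
\[
\Pi(A)=\{\xi\in\R^d:\ |\xi\cdot E_i|\le A_i,\ \ i=1,\dots,d\}.
\]
The next lemma is the source of all our savings. The basis is arbitrary, and the
constants do not depend on it.

\begin{lemma}\label{lem:batch}
Let $\Lambda(l,m)=\sum_{p=1}^P\alpha_p(l)\,\alpha'_p(m)$. Assume that there are
points $c,c_1,\dots,c_P$ of $\R^d$ such that
\[
\supp\alpha_p\subset c_p+\Pi(A),\qquad
\supp\alpha'_p\subset c-c_p+\Pi(A'),
\]
and that $P$, $A$, $A'$, $\alpha_p$, $\alpha'_p$ are polynomially bounded. Put
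\[
V=\prod_i\min(A_i,A'_i),\qquad n=\frac1V\prod_iA_i,\qquad
n'=\frac1V\prod_iA'_i .
\]
Then $\Lambda$ is computable at cost $V\,\MM(n,P,n')$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
We first move the data to a lattice aligned with the basis. Let $h=N^{-\eta}$ and
$\Gamma=h(\Z E_1+\dots+\Z E_d)$. Fix a function $\Theta\in C_c^\infty(\R^d)$,
supported in $|\xi|<1/3$, such that
\[
\iint\Theta(\xi)\,\Theta(\xi')\,\Theta(\xi+\xi')\,d\xi\,d\xi'=1 .
\]
For $\xi\in\Gamma$ put
\[
F_p(\xi)=\sum_{l\in I_N}\alpha_p(l)\,\hat f_l\,\Theta(\xi-l),\qquad
G_p(\xi)=\sum_{m\in I_N}\alpha'_p(m)\,\hat g_m\,\Theta(\xi-m).
\]
Each of these sums has at most one non-zero term. With $*$ the convolution on
$\Gamma$, the algorithm computes
\begin{equation}\label{eq:output}
H=\sum_{p=1}^PF_p*G_p,\qquad
q_k=h^{2d}\sum_{\zeta\in\Gamma}H(\zeta)\,\Theta(\zeta-k)\quad(k\in I_N).
\end{equation}
The coefficient of $\hat f_l\,\hat g_m$ in $q_k$ equals
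\[
\Lambda(l,m)\;h^{2d}\sum_{\xi,\xi'\in\Gamma}
\Theta(\xi-l)\,\Theta(\xi'-m)\,\Theta(\xi+\xi'-k).
\]
It vanishes unless $|l+m-k|<1$, that is unless $k=l+m$. In that case the factor
of $\Lambda(l,m)$ is a Riemann sum for the normalizing integral of $\Theta$. By
Poisson's formula it is $1+O(h^j)$ for every $j$, uniformly in the position of the
lattice. So the $q_k$ are the coefficients of $T_{\Lambda'}(f,g)$, with
$\Lambda'-\Lambda$ negligible.

We now compute $H$ exactly. Round $c$ and the $c_p$ to points of $\Gamma$.
Translate $F_p$ by $-c_p$ and $G_p$ by $c_p-c$. This only translates $H$ by $-c$,
and the new arrays are supported in $2\Pi(A)$ and $2\Pi(A')$ respectively.

Tile $\Gamma$ by translates of a rectangular block $\Pi_0\subset\Gamma$ which has
$\lceil\min(A_i,A'_i)/h\rceil$ points in the direction $E_i$. Then
$\#\Pi_0\lessapprox V$. The set $\Gamma\cap2\Pi(A)$ is covered by $O(n)$ tiles
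$t_i+\Pi_0$, and $\Gamma\cap2\Pi(A')$ by $O(n')$ tiles $t'_j+\Pi_0$. For
$\xi\in\Pi_0$ let $F_{ip}(\xi)=F_p(t_i+\xi)$ and $G_{pj}(\xi)=G_p(t'_j+\xi)$, and
extend these arrays by zero. We have
\[
H(\zeta)=\sum_{i,j}H_{ij}(\zeta-t_i-t'_j),\qquad
H_{ij}=\sum_{p=1}^PF_{ip}*G_{pj}.
\]
Apply a zero-padded FFT of size $O(\#\Pi_0)$ to all the arrays $F_{ip}$ and
$G_{pj}$. At each of the $O(\#\Pi_0)$ points of the transform, the last formula
becomes the product of an $O(n)\times P$ matrix by a $P\times O(n')$ matrix. These
products take $\lessapprox V\,\MM(n,P,n')$ operations.

Forming the arrays, the direct and inverse transforms, and assembling $H$ take
$\lessapprox V(nP+Pn'+nn')$ operations. So does the last sum in
\eqref{eq:output}, because each $\zeta$ contributes to at most one $k$. This is
within the announced bound.
\end{proof}

\subsection{The Galerkin operator in dimension two}

\begin{theorem}\label{th:plane}
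Let $d=2$ and let $\tilde B$ satisfy \eqref{eq:H1} and \eqref{eq:H2}. For all
$K,\var>0$ there is a constant $C$ with the following property. For every
$N\ge1$ there is a multiplier $\Lambda_N$, of cost at most $C\,N^{\mu+\var}$, such
that
\[
\sup_{l,m\in I_N}|\Lambda_N(l,m)-\hat\beta(l,m)|\le C\,N^{-K},
\]
where
\[
\mu=\frac{3+\omega}2\le\frac{21}8 .
\]
If the truncation is smooth, the same holds with
\[
\mu=\inf_{0<\kappa\le1}\Big(2+\frac{\omega(\kappa)-1}{1+\kappa}\Big)
\le\frac{3+\sqrt5}2=2.618\ldots
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Fix $\kappa\in(0,1]$, with $\kappa=1$ if the truncation is not smooth. Set
\[
J=\lceil N^{1/(1+\kappa)}\rceil,\qquad \Delta=\frac{2\pi}J,\qquad
W=\frac NJ,\qquad W'=N^{2\eta}W .
\]
Note that $N\Delta=2\pi W$, that $W\le J^\kappa$ and that $W\le\sqrt N$. Write
$e_\vartheta=(\cos\vartheta,\sin\vartheta)$ and
$e_\vartheta^\perp=e_{\vartheta+\pi/2}$. By \eqref{eq:modes} and
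Lemma~\ref{lem:red}, the problem is reduced to the multipliers
\begin{equation}\label{eq:bab}
\beta_{a,b}(l,m)=\int_0^{2\pi}\phi_a(l\cdot e_\vartheta)\,
\phi_b(m\cdot e_\vartheta^\perp)\,d\vartheta .
\end{equation}
We shall show that they are computable at cost $N^2J^{\omega(\kappa)-1}$.

\smallskip\noindent\emph{Step 1: splitting of the radial functions.}
Call a function $a$ \emph{regular} if it is smooth, is supported in $[-6R,6R]$
and satisfies $|a^{(j)}|\le C_j(N^\eta W)^j$ for all $j\ge0$. Call it a
\emph{layer at $\rho_0$} if it is $O(1)$ and is supported in
$|\rho-\rho_0|\le3/W$.

A bump of scale $r\le1/W$ is a layer at $0$, with or without the indicator
function. A bump of scale $r>1/W$ is regular. If the latter is multiplied by the
indicator function of $[-R,R]$, we use a smooth function $\chi_0$, equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. The product with $\chi_0(W(R-|\rho|))$ is
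regular, and the remainder is the sum of a layer at $R$ and a layer at $-R$.

Since \eqref{eq:bab} is bilinear in $(a,b)$, we may assume that each of $a$ and $b$
is regular, or a layer at $0$, or a layer at $\pm R$. The last case occurs only
when $\kappa=1$.

\smallskip\noindent\emph{Step 2: expansion on an arc.}
Choose $\chi\in C_c^\infty((-1,1))$ with $\sum_{q\in\Z}\chi(t-q)^2=1$. Then
\[
\beta_{a,b}(l,m)=\Delta\sum_{q=0}^{J-1}\int U_q(l,t)\,U'_q(m,t)\,dt ,
\]
where
\[
U_q(l,t)=\chi(t)\,\phi_a\big(l\cdot e_{(q+t)\Delta}\big),\qquad
U'_q(m,t)=\chi(t)\,\phi_b\big(m\cdot e^\perp_{(q+t)\Delta}\big).
\]
Fix $q$. Parseval's identity on $(-\pi,\pi)$ gives
\begin{equation}\label{eq:arc}
\int U_q\,U'_q\,dt=\frac1{2\pi}\sum_{j\in\Z}\alpha_j(l)\,\alpha'_j(m),
\end{equation}
with
\[
\alpha_j(l)=\int U_q(l,t)\,e^{-ijt}\,dt,\qquad
\alpha'_j(m)=\int U'_q(m,t)\,e^{ijt}\,dt .
\]
These coefficients are bounded. Since $|\partial_t^nU_q|\le C_nW^n$, we also have
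$|\alpha_j|\le C_n(W/|j|)^n$ for every $n$. Hence the terms with $|j|>N^\eta W$
have a negligible sum, and we discard them.

\smallskip\noindent\emph{Step 3: localization of the factors.}
We use coordinates in the basis $E_1=e_{q\Delta}$, $E_2=e_{q\Delta}^\perp$, so that
\begin{align*}
l\cdot e_{(q+t)\Delta}&=l_1\cos\Delta t+l_2\sin\Delta t,\\
m\cdot e^\perp_{(q+t)\Delta}&=m_2\cos\Delta t-m_1\sin\Delta t .
\end{align*}

Suppose that $a$ is regular. Then $|\phi_a(z)|\le C_n(N^\eta W/|z|)^n$ for every
$n$, and the argument of $\phi_a$ is $l_1+O(W)$. Thus $\alpha_j(l)$ is negligible
outside the strip $|l_1|\le W'$.

Suppose that $a$ is a layer at $0$. On its support, all the $t$-derivatives of the
phase $\rho\,l\cdot e_{(q+t)\Delta}$ are $O(N\Delta/W)=O(1)$. Thus $\alpha_j$ is
negligible for $|j|>N^\eta$.

Suppose finally that $a$ is a layer at $\rho_0=\pm R$. Then $\kappa=1$, so that
$N\Delta^2=O(1)$ and $\Delta W\ge\pi/2$. Write the phase as
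\[
\rho\,l\cdot e_{(q+t)\Delta}=\rho_0\,l_2\,\Delta t+S(t).
\]
For $|t|\le1$ and $\rho\in\supp a$,
\[
S'(t)=-\rho\,l_1\Delta\sin\Delta t+l_2\Delta\,(\rho\cos\Delta t-\rho_0)
=O(N\Delta^2+N\Delta/W)=O(1),
\]
and the higher derivatives of $S$ are $O(N\Delta^2)=O(1)$. Integrating by parts in
$t$, we obtain
\[
|\alpha_j(l)|\le C_n\,\big(1+|j-\rho_0\Delta\,l_2|\big)^{-n}
\]
for every $n$. Thus $\alpha_j(l)$ is negligible outside the strip
$|l_2-j/(\rho_0\Delta)|\le W'$.

The same arguments apply to $\alpha'_j$, with the two coordinates exchanged.

\smallskip\noindent\emph{Step 4: operation count.}
If $a$ or $b$ is a layer at $0$, only $O(N^\eta)$ terms of \eqref{eq:arc} are not
negligible, and \eqref{eq:arc} is computable at cost $N^2$.

Otherwise we set the factors to zero outside their strips. All the $\alpha_j$ are
now supported in strips of half-width $W'$ parallel to one and the same axis, and
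the same is true of all the $\alpha'_j$.

If the two axes coincide, we apply Lemma~\ref{lem:batch} to each term separately.
Here $P=n=n'=1$, and both boxes have half-sides $2N$ and $W'$. Each term is
computable at cost $NW$, and their sum at cost $NW^2\le N^2$.

If the two axes are perpendicular, we treat all the terms together. Up to
exchanging $E_1$ and $E_2$, the strips are
\[
|l_1-z_j|\le W',\qquad |m_2-z'_j|\le W' .
\]
We may assume that $|z_j|,|z'_j|\le3N$, since otherwise one of the strips misses
$I_N$. Lemma~\ref{lem:batch} then applies with
\[
c=0,\qquad c_j=(z_j,-z'_j),\qquad A=(W',5N),\qquad A'=(5N,W').
\]
We have $V=W'^2$, $n=n'\le5J$ and $P\le3N^\eta J^\kappa$. So \eqref{eq:arc} is
computable at cost $W^2J^{\omega(\kappa)}$. This is at least $N^2$, and therefore
covers the previous cases as well.

Summing over the $J$ arcs, we find that $\beta_{a,b}$ is computable at cost
\[
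J\,W^2J^{\omega(\kappa)}=N^2J^{\omega(\kappa)-1}
\le C\,N^{2+(\omega(\kappa)-1)/(1+\kappa)} .
\]
It remains to take $\eta$ small in terms of $\var$. For $\kappa=1$ the exponent is
$(3+\omega)/2$. For $\kappa=(1+\sqrt5)/4$, the bound \eqref{eq:omega} reads
$\omega(\kappa)-1\le\sqrt5/2$, and the exponent is at most
$2+2\sqrt5/(5+\sqrt5)=(3+\sqrt5)/2$.
\end{proof}

\Remark By \eqref{eq:young}, the algorithm returns $\mathcal P_NQ^R(f,g)$ with an
$L^2$ error at most $CN^{1-K}\|f\|_{L^2}\|g\|_{L^2}$, for all
$f,g\in\mathbb P^N$. No decay of the Fourier coefficients is used. If $K$ tends
to infinity and $\var$ to zero slowly enough with $N$, one obtains a single
sequence of algorithms, of cost $N^{\mu+o(1)}$, whose error is smaller than every
power of $1/N$.

\subsection{The semi-discrete operator in any dimension}

We now replace the integral \eqref{eq:modes} by a quadrature, as in \cite{MP}. Let
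$(e_p)$ be any family of at most $M^{d-1}$ unit vectors, with weights such that
$\sum_p|w_p|\le C_*$, and put
\[
\hat\beta^M(l,m)=\sum_pw_p\,\hat\beta_{e_p}(l,m).
\]
The following result speeds up the evaluation of this scheme for any $M\le N$. The
scheme is modified only by $O(N^{-K})$, so any estimate of the quadrature error
carries over.

\begin{theorem}\label{th:semi}
Let $d\ge2$, let $\tilde B$ satisfy \eqref{eq:H1} and \eqref{eq:H2}, and let the
truncation be smooth. For all $K,\var>0$ there is a constant $C$, which depends on
the quadrature only through $C_*$, with the following property. For
$1\le M\le N$ there is a multiplier which differs from $\hat\beta^M$ by at most
$CN^{-K}$ on $I_N\times I_N$, and whose cost is at most
\[
C\,M^{\frac{d-1}d(\omega(d-1)-1)}\,N^{d+\var}
\le C\,M^{d-2+\frac5{4d}}\,N^{d+\var}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:semi}]
By Lemma~\ref{lem:red} it suffices to treat
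$\sum_pw_p\,\phi_a(l\cdot e_p)\,\psi_b(e_p,m)$, where $a$ and $b$ are bumps of
scales $r$ and $r'$. Set $J=\lceil M^{(d-1)/d}\rceil$ and $W=N/J$.

Cover the sphere by $O(J^{d-1})$ caps of the form $\{e(t):|t|\le1\}$, where
\[
e(t)=\frac{E_d+t/J}{|E_d+t/J|},\qquad t\in E_d^\perp,
\]
and $E_d$ is the centre of the cap. There are at most $J^d$ nodes. They can
therefore be divided into $O(J^{d-1})$ groups, each contained in one cap and having
at most $J$ elements. Fix a group, write its nodes as $e_p=e(t_p)$, and complete
$E_d$ into an orthonormal basis.

Suppose first that $r\le1/W$. The derivatives of $e(t)$ are $O(1/J)$, and
$|\rho|\,|l|=O(J)$ on the support of $a$. Hence $t\mapsto\phi_a(l\cdot e(t))$ has
bounded derivatives of all orders, uniformly in $l$. We multiply it by a cut-off
function equal to $1$ for $|t|\le1$ and supported in $|t|<3$, and we apply
\eqref{eq:fourier}. Up to a negligible error, the contribution of the group is
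\[
\sum_{|\nu|\le N^\eta}u_\nu(l)\,
\Big(\sum_pw_p\,e^{i\nu\cdot t_p}\,\psi_b(e_p,m)\Big).
\]
This is a sum of $\lessapprox1$ products, so it is computable at cost $N^d$.

Suppose next that $r'\le1/W$. Let $\mathcal R(t)$ be the rotation, in the plane
spanned by $E_d$ and $t$, which maps $E_d$ to $e(t)$. It is a smooth function of
$t/J$, so its derivatives are $O(1/J)$ for $|t|\le3$. Since
\[
\psi_b(e(t),m)=\int_{E_d^\perp}b(|y|)\,e^{im\cdot\mathcal R(t)y}\,dy ,
\]
the previous argument applies with the two factors exchanged.

Suppose finally that $r,r'>1/W$. By integration by parts, $\phi_a(l\cdot e_p)$ is
negligible unless $|l\cdot e_p|\le N^{2\eta}W$. Likewise $\psi_b(e_p,m)$ is
negligible unless the projection of $m$ on $e_p^\perp$ has length at most
$N^{2\eta}W$. Put $L=\sqrt d\,N$ and $W'=\min(L,CN^{2\eta}W)$, with $C$ large
enough. Since $|e_p-E_d|\le1/J$, we may restrict the first factors to $\Pi(A)$ and
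the second ones to $\Pi(A')$, where
\[
A=(L,\dots,L,W'),\qquad A'=(W',\dots,W',L).
\]
In Lemma~\ref{lem:batch} we then have $V=W'^d$, $n=O(J^{d-1})$, $n'=O(J)$ and
$P\le J$. So the group is computable at cost $W^dJ^{\omega(d-1)}$. This is at least
$N^d$, because $\omega(d-1)\ge d$.

Summing over the groups gives the cost $N^dJ^{\omega(d-1)-1}$, which is the first
bound once $\eta$ is small enough. The second follows from \eqref{eq:omega}, since
\[
\frac{d-1}d\Big(d-1+\frac1{4(d-1)}\Big)=d-2+\frac5{4d}.\qedhere
\]
\end{proof}

\subsection{Spectral accuracy}

We return to $d=2$ and compare the output of Theorem~\ref{th:plane} with the exact
operator $Q^R$. Let $\lambda\ge0$ be such that
\[
|\hat\beta(l,m)|\le C\,(1+|l|+|m|)^\lambda\qquad(l,m\in\Z^2).
\]
By \eqref{eq:modese} and \eqref{eq:H2}, one can always take $\lambda=2$. One can take
$\lambda=0$ when $\tilde B$ is integrable on $(0,R)^2$, for instance when it is
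constant. Since $\hat\beta(-m,m)=0$, we may also set the output of index $k=0$ to
zero without increasing the error. We denote the resulting operator by $Q_N$. It
conserves mass exactly.

\begin{theorem}\label{th:cons}
Let $d=2$, $s>1$ and $\var>0$, and construct $Q_N$ with $K\ge s$. Then, for every
periodic $f\in H^{s+\lambda}$ and $f_N=\mathcal P_Nf$,
\[
\|Q^R(f,f)-Q_N(f_N,f_N)\|_{L^2}\le\frac C{N^s}\,\|f\|_{H^{s+\lambda}}^2 ,
\]
and $Q_N(f_N,f_N)$ is obtained in $O(N^{\mu+\var})$ operations, with $\mu$ as in
Theorem~\ref{th:plane}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
The difference $Q^R(f,f)-\mathcal P_NQ^R(f_N,f_N)$ consists of the terms
$\hat\beta(l,m)\hat f_l\hat f_me^{i(l+m)\cdot v}$ for which one of $l$, $m$, $l+m$
lies outside $I_N$. For these terms $\max(|l|,|m|)\ge N/2$. We distinguish
$|l|\ge|m|$ from $|l|<|m|$ and use Young's inequality. The $L^2$ norm of the
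difference is at most
\[
C\,\|\hat f\|_{\ell^1}\Big(\sum_{|l|\ge N/2}|l|^{2\lambda}|\hat f_l|^2\Big)^{1/2}
\le C\,N^{-s}\,\|\hat f\|_{\ell^1}\,\|f\|_{H^{s+\lambda}} .
\]
By Theorem~\ref{th:plane} and \eqref{eq:young}, replacing $\mathcal P_NQ^R$ by $Q_N$
adds an error of at most $CN^{-K}\|\hat f\|_{\ell^1}\|f\|_{L^2}$. Finally
$\|\hat f\|_{\ell^1}\le C\|f\|_{H^s}$, because $s>1$.
\end{proof}

This is the rate which the consistency theorem of \cite{MP} gives with $M$ of order
$N$, hence with $O(N^3\log N)$ operations.

\subsection{Implementation of the algorithms}

The tabulated constants are the loss modes, the factors $\alpha_j$ and $\alpha'_j$
(or their analogues in Theorem~\ref{th:semi}), the values of $\Theta$, and the
constants of the FFT and of the matrix product. Their computation is done once and
is not included in the cost. One evaluation then goes through the following stages,
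for each arc or group of directions.
\begin{enumerate}
\item Multiply the Fourier coefficients by the factors, and spread them on the
rotated lattice.
\item Cut the arrays into blocks and apply an FFT to each block.
\item Perform one matrix product at each point of the transform.
\item Transform back, add up the blocks, and collect the result on $I_N$.
\end{enumerate}
The arcs are independent of one another, and so are the matrix products within an
arc. Both levels can be run in parallel.

Any method of matrix multiplication can be used in the third stage. Strassen's
algorithm gives the exponent $(3+\log_27)/2<2.904$ in Theorem~\ref{th:plane}. The
algorithms behind \eqref{eq:omega} are of asymptotic interest only, and we have not
tried to optimize our own constants. The results are statements about complexity in
exact arithmetic, and we report no numerical tests.

\section{Conclusions}\label{sec:concl}

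The convolutions of the fast spectral method have a common structure when their
directions are close, and this structure is that of a matrix product. In dimension
two it brings the cost of the fully resolved Galerkin operator from $N^3\log N$ down
to $N^{21/8+\var}$, and to $N^{(3+\sqrt5)/2+\var}$ for a smooth truncation, with no
loss in the order of accuracy. For a smooth truncation in any dimension, it makes
the cost of the semi-discrete scheme sublinear in the number of directions, up to a
factor $N^\var$.

We fall short of determining the optimal exponents. The equality $\omega=9/4$ has
been announced in \cite{OAI2}. We do not use it, but it would mean that the value
$21/8$ cannot be lowered by better square matrix multiplication alone. In dimension
three our bound is $N^{53/12+\var}$ when $M=N$, and its exponent is below $4$ only
when $M$ is smaller than $N^{12/17}$. In particular we do not evaluate the fully
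resolved three-dimensional operator with an exponent below $4$. Finally,
Theorem~\ref{th:semi} requires a smooth truncation, and all our results require the
kernel to be smooth away from $x=0$ and $y=0$, whereas the algorithm of \cite{MP} can
be run with rough decoupled kernels.

\appendix
\section*{Appendix: Kernels covered by the assumptions}

Consider $B=u^\gamma\,\mathsf b(\theta)$, where $u=|v-v_*|$ and $\gamma>-d-2$. Assume
that $\mathsf b$ is smooth on $(0,\pi)$ and that
\[
|\mathsf b^{(j)}(\theta)|\le C_j\,(\sin\theta)^{-s_1-j},\qquad
(\sin\theta)^{d-2}\,|\mathsf b(\theta)|\le C\,\theta^{-1-\nu}\,(\pi-\theta)^{-\nu'},
\]
for all $j\ge0$, with some $s_1\ge0$, $\nu<2$ and $\nu'<1$. We claim that
\eqref{eq:H1} and \eqref{eq:H2} hold.

We have $\rho=u\sin(\theta/2)$, $\rho'=u\cos(\theta/2)$ and
$\tilde B=2^{d-1}u^{\gamma+2-d}\,\mathsf b(\theta)$. Moreover
\[
\rho\,\partial_\rho=\sin^2(\theta/2)\,u\,\partial_u+\sin\theta\,\partial_\theta,
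\qquad
\rho'\partial_{\rho'}=\cos^2(\theta/2)\,u\,\partial_u-\sin\theta\,\partial_\theta .
\]
Any product of these operators, applied to $\tilde B$, gives
$O(u^{\gamma+2-d}(\sin\theta)^{-s_1})$. Since $\sin\theta=2\rho\rho'/u^2$ and
$\sqrt{\rho\rho'}\le u\le6R$, this proves \eqref{eq:H1}. The integral in
\eqref{eq:H2} is bounded by a multiple of
\[
\int_0^{2R}u^{\gamma+d+1-2\tau}\,du\,
\int_0^\pi\theta^{1-\nu-\tau}\,(\pi-\theta)^{-\nu'-\tau}\,d\theta ,
\]
which is finite for small $\tau$. Both conditions are preserved when $\tilde B$ is
multiplied by the cut-off functions of a smooth truncation.

This class contains the kernels with constant $\tilde B$ treated in \cite{MP}, namely
Maxwellian molecules for $d=2$ and hard spheres for $d=3$. It also contains the
variable hard and soft sphere models, and the non cut-off kernels
$u^\gamma\sin^{1-d-\nu}(\theta/2)$ with $0<\nu<2$. For $d=3$ it contains the
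inverse power laws with $0<\nu<2$, for which
$\sin^{2+\nu}(\theta/2)\,\mathsf b(\theta)$ is analytic on $[0,\pi]$ by
\cite[Lemma~2.1]{Liu}. Kernels with a jump at some angle in $(0,\pi)$ are not
covered.

\end{document}
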